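\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conA}{Condition $\mathfrak A$}
\newtheorem*{conB}{Condition $\mathfrak B$}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\1}{\mathbf 1}
\newcommand{\FB}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
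\newcommand{\cR}{\mathcal R}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\tX}{\tilde{\mathsf X}}
\newcommand{\tY}{\tilde{\mathsf Y}}
\newcommand{\sk}{\mathsf k}
\newcommand{\gp}{\mathsf p}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Euler's scheme at and beyond the critical scaling]{Strong order one half of the Euler--Maruyama scheme at and beyond the critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\^e and Ling obtained a strong rate for the tamed Euler--Maruyama scheme for elliptic equations in which the drift $b$ and the gradient of the diffusion coefficient $\sigma$ satisfy the strict Ladyzhenskaya--Prodi--Serrin condition. L\^e extended it to all moments through the John--Nirenberg inequality. That rate is limited by the H\"older exponent of $\sigma\sigma^*$. We prove that the classical order $1/2$ requires neither continuity nor subcriticality. For critical coefficients it holds in all moments from an initial density, and up to an arbitrarily small loss from every starting point. If $b$ and $\nabla\sigma$ are merely square integrable, it holds in probability for every solution with bounded density. The main tool is a stochastic Gronwall inequality that involves no derivative of the drift.
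\end{abstract}
\maketitle

\section{Introduction}
Let $W$ be a $d$-dimensional Brownian motion for a filtration $(\cF_t)$ satisfying the usual conditions, and consider
\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad t\in[0,1],
\end{equation}
where $b$ and $\sigma$ are Borel with values in $\R^d$ and $\R^{d\times d}$. For Lipschitz coefficients, the Euler--Maruyama scheme with step $1/n$ has an error of order $n^{-1/2}$, and this order is in general exact \cite{KP}.

Nondegenerate noise keeps \eqref{sde} well posed for much rougher coefficients. Write $\LL^q_p=L^q([0,1];L^p(\R^d))$. The theory of Krylov--R\"ockner \cite{KR} and Zhang \cite{Zh} allows $b,\nabla\sigma\in\LL^q_p$ under the Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{lps}
\frac dp+\frac2q<1,\qquad p\ge2.
\end{equation}
Equality in \eqref{lps} is the scaling-critical case. There, strong solutions were constructed by Krylov \cite{Kr} and by R\"ockner and Zhao \cite{RZ}, through Wiener chaos and compactness arguments.

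For unbounded $b$ one uses the tamed scheme
\begin{equation}\label{euler}
dX^n_t=b^n(t,X^n_{k_n(t)})\,dt+\sigma(t,X^n_{k_n(t)})\,dW_t,\qquad X^n_0=X_0,
\end{equation}
with $k_n(t)=\lfloor nt\rfloor/n$. Assume \eqref{lps} and that $\sigma\sigma^*$ is $\alpha$-H\"older continuous. Then
\begin{equation}\label{old}
\Big\|\sup_{t\le1}|X_t-X^n_t|\Big\|_m\les n^{-\alpha/2}+n^{-1/2}\log n+\varpi_n,
\end{equation}
where $\|\cdot\|_m$ is the norm of $L^m(\Omega)$ and $\varpi_n$ measures the distance from $b^n$ to $b$. This is due to L\^e and Ling \cite{LL} for small $m$. L\^e \cite[Section 4.3]{Le} reached every $m$ by combining the John--Nirenberg inequality with the stability estimate of \cite{GL}.

For time-independent $\sigma$ with $\nabla\sigma\in L^p$, Sobolev embedding only gives $\alpha=1-d/p$. So \eqref{old} degenerates as the critical case is approached. As far as we know, no rate was available for general critical coefficients, even when $\sigma=I$. The natural question is whether singular coefficients really slow the scheme down. We show that they do not.

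Throughout, $b^n$ is any Borel function such that
\begin{equation}\label{taming}
|b^n|\le\sqrt n,\qquad |b-b^n|\le |b|^2/\sqrt n .
\end{equation}
Examples are $b\1_{|b|\le\sqrt n}$ and $b/(1+|b|/\sqrt n)$. The following condition is always in force.

\begin{conA}
The matrix $a=\sigma\sigma^*$ satisfies $K^{-1}I\le a\le KI$ everywhere, and $\sigma(t,\cdot)$ is weakly differentiable for a.e.\ $t$. The Hardy--Littlewood maximal function $g(t,\cdot)$ of $(|b|+|\nabla\sigma|)(t,\cdot)$ satisfies $\int_0^1\sup_x\|g(t,\cdot)\|^2_{L^2(B(x,1))}dt<\infty$.
\end{conA}

\begin{definition}
A Borel function $P\ge0$ belongs to $\FB(\delta,c)$ if there is a function $c(\cdot)\ge0$ of integral at most $c$ such that
\[
\int P(t,x)f(x)^2dx\le\delta\|\nabla f\|_{L^2}^2+c(t)\|f\|_{L^2}^2\quad\text{for a.e. $t$ and all }f\in H^1(\R^d).
\]
\end{definition}

\begin{conB}
For every $\delta>0$ there is $c$ such that $g^2\in\FB(\delta,c)$.
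\end{conB}

\begin{example}\label{ex}
(a) Let $p>d$ and $p\ge2$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{gn}
\int Pf^2\le\delta\|\nabla f\|_{L^2}^2+C_\delta\|P\|_{L^{p/2}}^{1/(1-d/p)}\|f\|_{L^2}^2 .
\end{equation}
By the maximal theorem, Condition $\mathfrak B$ therefore holds if $|b|+|\nabla\sigma|$ is a finite sum of functions from such spaces $\LL^q_p$ with $d/p+2/q\le1$. By Sobolev's inequality, summands in $C([0,1];L^d)$, $d\ge3$, are also allowed. In particular $\sigma$ may be discontinuous.

(b) Let $\sigma=I$, let $b\in\LL^2_2$ be divergence free, and let $X_0$ have a bounded density. Mollifying $b$ preserves the bound on the density, so a weak solution with bounded density exists. This class is supercritical. It contains all Leray solutions of the Navier--Stokes equations.
\end{example}

The article has two contributions.

\textbf{I.} We obtain the optimal order. Under Condition $\mathfrak B$, Theorem \ref{thm.crit} gives
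\begin{equation}\label{main}
\Big\|\sup_{t\le1}|X_t-X^n_t|\Big\|_m\le C_m\,n^{-1/2}\qquad\text{for all }m\ge1
\end{equation}
if $X_0$ has a compactly supported density in $L^2$. From an arbitrary starting point the order is $1/2-\varepsilon$ for every $\varepsilon>0$. Under \eqref{lps}, the bound \eqref{main} itself holds from every starting point, so for the tamings \eqref{taming} all three terms of \eqref{old} are replaced by $n^{-1/2}$.

Theorem \ref{thm.L2} drops the scaling condition altogether. If $b,\nabla\sigma\in\LL^2_2$ and $X$ has a bounded density, then the variables $\sqrt n\sup_t|X_t-X_t^n|$ are tight. This covers Example \ref{ex}(b). Square integrability of $\nabla\sigma$ is necessary for \eqref{main} already on the line (Proposition \ref{prop.nec}).

\textbf{II.} We prove a stochastic Gronwall inequality for approximate solutions of \eqref{sde} under Condition $\mathfrak A$ alone (Theorem \ref{thm.gronwall}). It replaces the global Zvonkin transformation \cite{Zv}, which need not be Lipschitz in the critical case. The idea is that $(b(x)-b(y))/|x-y|$ is essentially a derivative of a function of size $g$, taken in the directions in which the common noise moves the pair $(x,y)$. We integrate by parts against the law of the pair. That law is measured in a negative Sobolev norm at the scale $n^{-1/2}$, which tolerates the non-Markovian errors of the scheme.

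\textit{Further literature.} Gy\"ongy and Krylov \cite{GK} proved convergence without a rate for subcritical integrable drifts. For bounded drifts and regular $\sigma$, the order $1/2-\varepsilon$ was found in \cite{DG,DGL}. Order $1/2$ for a class of repelling singularities is in \cite{JS}, and drifts of Dini type are treated in \cite{WHLY}. For well-posedness under Morrey and form-boundedness conditions see \cite{Kr2,KM}. For equations with a priori bounds on the density see \cite{LBL,CJ}.

Our integration by parts has precedents in the energy estimates of \cite{BFGM} for stochastic transport with critical drift, and in the link between stretching and Fisher information in \cite{BBP}. We use maximal functions as in \cite{CDL}. From \cite[Lemma A.2]{Le} we take the John--Nirenberg inequality for increasing processes, also called the energy inequality. It states that if $Q$ is continuous, adapted and nondecreasing, and $\E_S(Q_T-Q_S)\le c$ for all stopping times $S\le T$, then
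\begin{equation}\label{JN}
\E_t(Q_T-Q_t)^j\le j!\,c^j,\qquad j=1,2,\dots
\end{equation}
Here $\E_S=\E[\,\cdot\,|\cF_S]$.

\textit{Open problems.} We do not know whether the loss of $\varepsilon$ can occur at an exceptional starting point of a critical equation. Theorem \ref{thm.L2} gives no moment bounds, and we do not identify the limit law of the normalized error.

Section \ref{sec.energy} contains an energy estimate for degenerate It\^o processes. Section \ref{sec.approx} develops the theory of approximate solutions, and Section \ref{sec.app} applies it to the scheme. Two results of a standard nature are proved in the appendix. We write $\jb x=(1+|x|^2)^{1/2}$, and $\sum_Q$ runs over the unit lattice cubes.

\section{Degenerate It\^o processes}\label{sec.energy}
Fix an interval $[s,T]$, a dimension $D$, and $N=D+3$. Let $H=H^N(\R^D)$ with
\[
(f,h)_H=\int f\,(1-\Delta)^Nh=\sum_{|\alpha|\le N}c_\alpha\int\partial^\alpha f\,\partial^\alpha h,\qquad c_\alpha>0.
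\]
Let $\sk>0$ be the kernel of $(1-\Delta)^{-N}$. Then $\nu(h)=(\sk*\nu,h)_H$ for finite measures $\nu$ and $h\in H$. Put $|f|_j=\sum_{|\alpha|\le j}|\partial^\alpha f|$.

A \emph{gauge} is a Borel function $\Gamma\ge0$ on $[s,T]\times\R^D$ such that
\begin{equation}\label{gauge}
\Gamma^2(t,\xi)\les\jb{\xi-\xi'}^{d+1}\Gamma^2(t,\xi'),\qquad\int_s^T\sup_\xi\Gamma^2(t,\xi)\,dt<\infty .
\end{equation}
For $j=0,1,2$, let $\cO_j$ be the class of Borel functions that are smooth in $\xi$ and satisfy $|\partial_\xi^\alpha F|\le C_\alpha\Gamma^j$ for every $\alpha$ and a.e.\ $t$. The constants below depend on the dimensions, the constant in \eqref{gauge}, and finitely many $C_\alpha$. They do not depend on $T-s$ or on the size of $\Gamma$.

Let $V_1,\dots,V_d$ and $U$ be time-dependent vector fields, viewed also as differential operators. Write $Vf=(V_kf)_k$ and
\[
\cD=\Big\{\sum_kV_kF_k+F_0:\ F_1,\dots,F_d\in\cO_1,\ F_0\in\cO_2\Big\},\qquad\cA=\frac12\sum_{i,j,k}V_k^iV_k^j\partial_{ij}+U.
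\]
We assume
\begin{equation}\label{hypV}
V_k\in\cO_0,\qquad\nabla V_k\in\cO_1,\qquad U\in\cO_1,\qquad\nabla U\in\cD .
\end{equation}
The class $\cD$ is stable under differentiation, because $\partial_i(V_kF)=V_k\partial_iF+\partial_iV_k\cdot\nabla F$. We also fix a time-independent weight $w=e^\Phi$ with
\begin{equation}\label{hypw}
\nabla\Phi\in\cO_0,\qquad V_k\Phi\in\cO_1,\qquad\cA\Phi\in\cD.
\end{equation}

Consider a process
\[
d\Xi_t=(U(t,\Xi_t)+r_t)\,dt+\sum_k(V_k(t,\Xi_t)+R_{k,t})\,dW^k_t,
\]
where $r,R$ are arbitrary progressive processes. Let $e$ be a progressive process, a.s.\ integrable in time, with $\Gamma^2(t,\Xi_t)+|R_t|^2+|r_t|\le3e_t$.

\begin{theorem}\label{thm.energy}
There is $\lambda_0$ such that the following holds for all $\lambda\ge\lambda_0$. Let $\chi\in[0,1]$ be $\cF_s$-measurable, and let $P\ge0$ satisfy $\int\sup_\xi P\,dt<\infty$. Let $\tau\in[s,T]$ be a stopping time such that $\sup_{[s,\tau]}|\Xi|$ and $\int_s^\tau e$ are bounded on $\{\chi>0\}$. Put
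\[
\omega_t=\chi\,w(\Xi_t)\exp\int_s^t\big(P(u,\Xi_u)-\lambda e_u\big)du,\quad\nu_t(h)=\E[\1_{t\le\tau}\omega_th(\Xi_t)],\quad f_t=\sk*\nu_t .
\]
Then, for $t\in[s,T]$,
\begin{equation}\label{energy}
\|f_t\|_H^2+\frac14\int_s^t\Big(\|Vf_u\|_H^2+\big\|\Gamma|f_u|_N\big\|_{L^2}^2\Big)du\le\|f_s\|_H^2+2\int_s^t\nu_u(Pf_u)\,du .
\end{equation}
\end{theorem}

We need two lemmas. Set $c_\Phi=\cA\Phi+\frac12|V\Phi|^2\in\cD$ and
\[
\cL f=w^{-1}\cA(wf)=\cA f+V\Phi\cdot Vf+c_\Phi f.
\]

\begin{lemma}\label{lem.ito}
For $f\in C^2$, the drift of $(wf)(\Xi_t)$ is $[w(\cL f+\cR_tf)](\Xi_t)$. Here $\cR_t$ is a random linear differential operator, and at the point $\Xi_t$
\[
|\cR_tf|\les\sqrt{e_t}\,|Vf|_1+e_t|f|_2 .
\]
\end{lemma}
\begin{proof}
It\^o's formula gives $w\cR f=r\cdot\nabla(wf)+\sum_{i,j,k}(R^i_kV^j_k+\frac12R^i_kR^j_k)\partial_{ij}(wf)$. In the mixed term write
\[
\sum_jV_k^j\partial_{ij}(wf)=\partial_i\big[w(V_kf+fV_k\Phi)\big]-\partial_iV_k\cdot\nabla(wf).
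\]
This is bounded by $Cw(|Vf|_1+\Gamma|f|_1)$. The other terms are bounded by $Cwe_t|f|_2$.
\end{proof}

\begin{lemma}\label{lem.coer}
For $f\in H^{N+2}$, $h\in H^{N+1}$ and a.e.\ $t$,
\begin{gather}
|(V_kh,f)_H+(h,V_kf)_H|\les\int\Gamma|h|_N|f|_N,\label{skew}\\
(\cL f,f)_H\le-\tfrac14\|Vf\|_H^2+C\big\|\Gamma|f|_N\big\|_{L^2}^2.\label{coer}
\end{gather}
\end{lemma}
\begin{proof}
We have $|[\partial^\alpha,V_k]f|\les\Gamma|f|_N$ for $|\alpha|\le N$, and $|\dv V_k|\les\Gamma$. One integration by parts gives \eqref{skew}.

Put $J=\int(\Gamma|Vf|_N|f|_N+\Gamma^2|f|_N^2)$. The same integration by parts gives
\begin{equation}\label{ibp}
\Big|\int F\,\partial^\alpha f\,\partial^\beta f\Big|\les J\qquad\text{for }F\in\cD\text{ and }|\alpha|,|\beta|\le N.
\end{equation}
Write $\cA=\frac12\sum_kV_k^2+U_0$, where $U_0^j=U^j-\frac12\sum_kV_k(V_k^j)$. Then $\nabla U_0\in\cD$. By \eqref{skew}, $(V_k^2f,f)_H\le-\|V_kf\|_H^2+CJ$. Also $|(V\Phi\cdot Vf,f)_H|\les J$.

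Finally expand $(U_0f+c_\Phi f,f)_H$ by Leibniz' rule. The terms in which no derivative falls on $U_0$ equal $-\frac12c_\alpha\int\dv U_0\,(\partial^\alpha f)^2$. Hence every term has the form \eqref{ibp}. Young's inequality now yields \eqref{coer}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.energy}}]
Let primes denote an independent copy of the whole system. Since $\sk>0$,
\[
\|f_t\|_H^2=\nu_t(f_t)\le\E\big[(\omega\omega'\sk(\Xi-\Xi'))_{t\wedge\tau\wedge\tau'}\big],
\]
with equality at $t=s$. Apply It\^o's formula to the right side. The two copies have no cross variation, and the stochastic integrals are martingales by the choice of $\tau$. By symmetry and Lemma \ref{lem.ito},
\[
\|f_t\|_H^2\le\|f_s\|_H^2+2\int_s^t\Big\{(\cL f_u,f_u)_H+\E[\1_{u\le\tau}\omega_u\cR_uf_u(\Xi_u)]+\nu_u(Pf_u)-\lambda I_u\Big\}du,
\]
where $I_u=\E[\1_{u\le\tau}\omega_ue_uf_u(\Xi_u)]$. Lemma \ref{lem.kernel} gives $\|\Gamma|f_u|_N\|_{L^2}^2\les I_u$. Together with the Cauchy--Schwarz inequality, it also gives
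\[
\E[\1_{u\le\tau}\omega_u|\cR_uf_u(\Xi_u)|]\les I_u^{1/2}\,\nu_u\big(|Vf_u|_1^2/f_u\big)^{1/2}+I_u\les I_u^{1/2}\|Vf_u\|_H+I_u .
\]
By \eqref{coer}, the integrand is at most $-\frac18\|Vf_u\|_H^2-(\lambda-C)I_u+\nu_u(Pf_u)$. This proves \eqref{energy} for large $\lambda$.
\end{proof}

\section{Approximate solutions}\label{sec.approx}
We pass to variables in which the time step is one:
\[
\sX_t=\sqrt n\,X_{t/n},\qquad\sY_t=\sqrt n\,X^n_{t/n},\qquad t\in[0,n].
\]
The new coefficients are $\sigma(t/n,x/\sqrt n)$ and $n^{-1/2}b(t/n,x/\sqrt n)$, and $b^n$ and $g$ scale like $b$. We keep the names of the coefficients, the Brownian motion and the filtration. Now \eqref{taming} reads $|b^n|\le1$ and $|b-b^n|\le|b|^2$, which imply $|b^n|\le2|b|$. The property $g^2\in\FB(\delta,c)$ and the integral of $g^2$ along a path are unchanged.

We set $b=0$ and $\sigma=I$ for $t>n$. We redefine $g(t,x)=\infty$ on the null set where $x$ is not a Lebesgue point of both $b(t,\cdot)$ and $\sigma(t,\cdot)$. In this section, constants depend only on $d,K$ and the parameters indicated.

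Define
\[
G^2(t,x)=g^2(t,x)+\int_0^2g^2(t+v,x)\frac{dv}{\sqrt v},\qquad\Gamma^2(t,\cdot)=G^2(t,\cdot)*\jb\cdot^{-d-1}.
\]
Then $\Gamma$ is a gauge. Both $G^2$ and $\Gamma^2$ are mixtures of translates of $g^2$ with a fixed total mass. In particular, $g^2\in\FB(\delta,c)$ implies $G^2,\Gamma^2\in\FB(C\delta,Cc)$.

Let $\gp_A$ be the centered Gaussian density with covariance $A$, let $\varphi=\gp_I$, and write $\psi_r=r^{-d}\psi(\cdot/r)$. Convolutions act in space. Put $\bar\sigma=\sigma*\varphi$, $\bar a=a*\varphi$ and $\gamma=g*\varphi$. Note that
\[
\gamma(t,x)+\int_t^{t+2}\gamma(v,x)\,dv\les\Gamma(t,x).
\]
For a Schwartz function $\psi$ and $|x'-x|\le r$, the standard bounds for maximal functions give
\begin{equation}\label{max}
\big((|b|+|\nabla\sigma|)*|\psi_r|\big)(x')\les g(x),\quad\text{and also }\les\gamma(x)\text{ if }r\ge1/2.
\end{equation}
They also give $|b|\le g$ and $|\sigma(x)-\sigma(y)|\les|x-y|(g(x)+g(y))$, as well as
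\begin{equation}\label{haj}
|\sigma-\sigma*\varphi_r|\les rg,\qquad|\bar\sigma(x)-\bar\sigma(y)|\les|x-y|(\gamma(x)+\gamma(y)).
\end{equation}
The same bounds hold for $a$. All derivatives of $\bar\sigma$ and $\bar a$ of positive order are $\les1\wedge\gamma$. Also $|\bar a-\bar\sigma\bar\sigma^*|\les\Gamma$, since this difference is a covariance of $\sigma$ under a Gaussian law.

The matrix $\bar\sigma$ may be singular, but $\bar a$ is elliptic. Thus $S=\bar\sigma^*\bar a^{-1}$ satisfies
\begin{equation}\label{S}
S\in\cO_0,\qquad\nabla S\in\cO_1,\qquad I-\bar\sigma S\in\cO_1 .
\end{equation}

Fix $\kappa\in(0,1]$. Put $\hat b=b\1_{|b|\le\kappa}$, $\hat b_k=\int_k^{k+1}\hat b(v,\cdot)\,dv$ and $\eta(v)=\min\{2v^+,1\}$. For $t\in[k,k+1)$ set
\[
\tilde b(t,\cdot)=\eta'(t-k)\,\hat b_{k+1},\qquad\bar b=\tilde b*\varphi .
\]

\begin{definition}
A continuous adapted process $\tX$ on $[s,n]$ is an \emph{approximate solution} if
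\[
d\tX_t=\big[(\bar b+\dv F)(t,\tX_t)+r_t\big]dt+\big[\bar\sigma(t,\tX_t)+R_t\big]dW_t,
\]
where $F\in\cO_1$ is a deterministic matrix field whose constants $C_\alpha$ depend only on $d,K,\alpha$, and the \emph{energy density}
\[
e_t=\Gamma^2(t,\tX_t)+|R_t|^2+|r_t|
\]
is a.s.\ integrable.
\end{definition}

For a random vector $\xi$ in $\R^d$ and a random variable $\chi\in[0,1]$, put $\cN(\chi,\xi)=\sum_Q(\E[\chi\1_Q(\xi)])^2$.

\begin{theorem}[Stochastic Gronwall inequality]\label{thm.gronwall}
For each $m\ge1$ there is $\lambda=\lambda(d,K,m)\ge1$ with the following property. Let $\tX,\tY$ be approximate solutions on $[s,n]$, with the same $\kappa$ and with energy densities $e^X,e^Y$. Put $Z=\tX-\tY$. Let $\chi\in[0,1]$ be $\cF_s$-measurable, and suppose that $\jb{Z_s}\le L$ and $|\tX_s-x_1|\le\ell$ on $\{\chi>0\}$, where $x_1\in\R^d$ and $\ell\ge1$. Then, for $T\le n$ and every stopping time $\tau\in[s,T]$,
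\[
\E\big[\chi e^{-\lambda\cE_\tau}\jb{Z_\tau}^m\big]\le\E\big[\chi\jb{Z_s}^m\big]+C_mL^{m+d}\sqrt{\cN(\chi,\tX_s)\,\cG},
\]
where
\[
\cE_t=\int_s^t(e^X_u+e^Y_u+\ell^{-2})\,du,\qquad\cG=\sup_x\int_s^T\!\!\int_{B(x,\ell)}\Gamma^2(u,y)\,dy\,du .
\]
\end{theorem}
\begin{proof}
We apply Section \ref{sec.energy} to $\Xi=(\tX,\tY)$, with $D=2d$ and
\[
V_k=\bar\sigma_k(x)\cdot\nabla_x+\bar\sigma_k(y)\cdot\nabla_y,\qquad U=\beta^X(x)\cdot\nabla_x+\beta^Y(y)\cdot\nabla_y .
\]
Here $\bar\sigma_k$ is the $k$-th column of $\bar\sigma$, $\beta^X=\bar b+\dv F^X$, and likewise for $\beta^Y$. Write $z=x-y$ and $\varrho=\jb z$. In the first two steps the gauge is $\Gamma(t,x)+\Gamma(t,y)$.

\textit{Step 1. A criterion for membership in $\cD$.} By \eqref{haj},
\begin{equation}\label{dsig}
(\bar\sigma(x)-\bar\sigma(y))/\varrho\in\cO_1.
\end{equation}
Suppose that $F(t,x,z)$ satisfies, for all derivatives $\partial^\alpha$ in $(x,z)$,
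\begin{equation}\label{crit}
|\partial^\alpha F|+\varrho\,|\partial^\alpha\nabla_zF|\le C_\alpha\Gamma(t,x).
\end{equation}
We claim that $(\partial_{x_j}F)(x,x-y)$ and $(\partial_{x_j}F)(y,x-y)$ belong to $\cD$. Indeed,
\[
V_k[F(x,x-y)]=\bar\sigma_k(x)\cdot\nabla_xF+(\bar\sigma_k(x)-\bar\sigma_k(y))\cdot\nabla_zF,
\]
and the last term is in $\cO_2$. Multiply by $S_{kj}(x)$, sum over $k$ and use \eqref{S}. This gives $\partial_{x_j}F-\sum_kV_k[S_{kj}F]\in\cO_2$. The second case is symmetric. Taking for $F$ the components of $\beta^X$ and $\beta^Y$, we obtain \eqref{hypV}.

\textit{Step 2. The function $\log\varrho$ satisfies \eqref{hypw}.} By \eqref{dsig}, $V_k\log\varrho\in\cO_1$, and the second order part of $\cA\log\varrho$ is in $\cO_2$. It remains to show that
\[
U\log\varrho=(\beta^X(x)-\beta^Y(y))\cdot z/\varrho^2\in\cD.
\]
Step 1 applies directly to the terms containing $\dv F^X$ and $\dv F^Y$. For the rest, put $b_r=\tilde b*\varphi_r$ and $\psi^j(x)=x_j\varphi(x)$. Then $b_1=\bar b$ and $\partial_r\varphi_r=-\sum_j\partial_j\psi^j_r$. Split
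\[
\bar b(x)-\bar b(y)=(b_1-b_\varrho)(x)-(b_1-b_\varrho)(y)+\big(b_\varrho(x)-b_\varrho(x-z)\big).
\]
The scalar product of the right side with $z/\varrho^2$ equals
\[
\sum_j\big[(\partial_{x_j}F_j)(x,z)-(\partial_{x_j}F_j)(y,z)+(\partial_{x_j}F_j')(x,z)\big],
\]
where
\[
F_j(x,z)=\frac z{\varrho^2}\cdot\int_1^\varrho(\tilde b*\psi^j_r)(x)\,dr,\qquad F_j'(x,z)=\frac{z_jz}{\varrho^2}\cdot\int_0^1b_\varrho(x-vz)\,dv .
\]
By \eqref{max}, $|\partial_x^\alpha\partial_r^i(\tilde b*\psi_r)(x')|\les r^{-|\alpha|-i}\Gamma(t,x)$ for $r\ge1$ and $|x'-x|\le r$. Hence $F_j$ and $F_j'$ satisfy \eqref{crit}.

\textit{Step 3. Conclusion.} Enlarge the gauge to $\bar\Gamma=\Gamma(t,x)+\Gamma(t,y)+1/\ell$. Then $\Phi'=\log\jb{(x-x_1)/\ell}$ also satisfies \eqref{hypw}, because $\nabla\Phi'\in\cO_1$ and $\nabla^2\Phi'\in\cO_2$. So we may use the weight
\[
w=\varrho^m/\Psi,\qquad\Psi=\varrho^{-d}\jb{(x-x_1)/\ell}^{-d}.
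\]
By Fatou's lemma we may assume that $\tau$ is as in Theorem \ref{thm.energy}. That theorem with $P=0$, and Lemma \ref{lem.kernel} with the gauge $1$, give
\begin{equation}\label{diss}
\int_s^T\Big(\|Vf_t\|_H^2+\big\|\bar\Gamma|f_t|_N\big\|^2_{L^2}\Big)dt\les\sum_Q\nu_s(Q)^2\les L^{2(m+d)}\cN(\chi,\tX_s).
\end{equation}

Next apply Lemma \ref{lem.ito} with the weight $\varrho^m$ and $f=1$. By Step 2, the drift of $\jb{Z_t}^m$ is at most $\varrho^m(\sum_kV_kh_k+C\dot\cE_t)$, where $|\partial^\alpha h_k|\les\Gamma(t,x)+\Gamma(t,y)$. Moreover $|V_kh_k-\Psi^{-1}V_k(\Psi h_k)|\les\bar\Gamma^2$. For large $\lambda$ it follows that
\[
\E\big[\chi e^{-\lambda\cE_\tau}\jb{Z_\tau}^m\big]\le\E\big[\chi\jb{Z_s}^m\big]+\sum_k\int_s^T\big(f_t,V_k(\Psi h_k)\big)_H\,dt .
\]
By \eqref{skew}, the integrand is $\les\|\Psi h_k\|_H(\|Vf_t\|_H+\|\bar\Gamma|f_t|_N\|_{L^2})$. Covering $\R^d$ by balls of radius $\ell$, we find
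\[
\int_s^T\|\Psi h_k\|_H^2\,dt\les\int_s^T\!\!\iint\frac{\Gamma^2(t,x)+\Gamma^2(t,x-z)}{\jb z^{2d}\jb{(x-x_1)/\ell}^{2d}}\,dx\,dz\,dt\les\cG .
\]
The Cauchy--Schwarz inequality and \eqref{diss} finish the proof.
\end{proof}

The energy estimate also yields exponential moments for a single process.

\begin{proposition}\label{prop.exp}
There is $\lambda_1=\lambda_1(d,K)$, and for each $\Lambda>0$ there is $\delta>0$, with the following property. Let $g^2\in\FB(\delta,c)$ and $\ell^2\ge n$. Let $\tY$ be an approximate solution on $[s,n]$ with $|\tY_s-x_1|\le\ell$ on an event $A\in\cF_s$. Then
\[
\E\Big[\1_A\exp\int_s^n\big(\Lambda\Gamma^2(t,\tY_t)-\lambda_1e_t\big)dt\Big]\le C_{\Lambda,c}\,\ell^{d/2}\sqrt{\cN(\1_A,\tY_s)} .
\]
\end{proposition}
\begin{proof}
Use Theorem \ref{thm.energy} with $D=d$, $V_k=\bar\sigma_k$, $U=\bar b+\dv F$, the gauge $\Gamma+1/\ell$, the weight $w=\jb{(x-x_1)/\ell}^d$, and $P=\Lambda\Gamma^2$. Its hypotheses follow as in the previous proof. The term $\ell^{-2}$ in the energy costs a bounded factor, since $\ell^2\ge n$.

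By \eqref{S} and Lemma \ref{lem.kernel}, $|\nabla f_t|\les|Vf_t|+\Gamma f_t$. Since $\Gamma^2\in\FB(C\delta,Cc)$, for small $\delta$ we get
\[
\nu_t(\Gamma^2f_t)\les\|\Gamma f_t\|_{L^2}^2\les\delta\|Vf_t\|_H^2+c'(t)\|f_t\|_H^2,\qquad\textstyle\int c'\les c.
\]
If $\Lambda\delta$ is small, \eqref{energy} and Gronwall's lemma give $\|f_n\|_H\le C_{\Lambda,c}\|f_s\|_H$. Now use $\|f_s\|_H^2\les\cN(\1_A,\tY_s)$ and $\nu_n(1/w)\le\|f_n\|_H\|1/w\|_H\les\ell^{d/2}\|f_n\|_H$. Fatou's lemma removes the stopping time.
\end{proof}

It remains to show that $\sX$ and $\sY$ stay within a bounded distance of approximate solutions. In both cases we add to the process a prediction of its drift in the near future. The next lemma identifies the resulting drift.

\begin{lemma}\label{lem.beta}
For $t\in[k,k+\frac12]$ and $v\in[k+1,k+2]$, let $A(t,v,x)$ be symmetric with eigenvalues in $[1/(2K),2K]$. Assume that $|\partial_x^\alpha A|\le C_\alpha(1\wedge\Gamma(t,x))$ for $\alpha\ne0$. For $t\in[k,k+1)$ put
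\[
\beta(t,x)=\eta'(t-k)\int_{k+1}^{k+2}\big(\gp_{A(t,v,x)}*\hat b(v,\cdot)\big)(x)\,dv .
\]
Then $\beta\in\cO_1$, and $|\beta-\bar b-\dv F|\les1\wedge\Gamma^2$ for some $F\in\cO_1$. The constants do not depend on $\kappa$.
\end{lemma}
\begin{proof}
We have $\gp_A-\varphi=\dv\mathsf q_A$ with $\mathsf q_A=\frac12\int_0^1(A-I)\nabla\gp_{I+u(A-I)}\,du$. Define $F$ by the formula for $\beta$, with $\mathsf q$ in place of $\gp$. By \eqref{max}, $\beta,F\in\cO_1$. The difference $\dv F-(\beta-\bar b)$ consists of the terms in which the derivative falls on $A$. These are $\les(1\wedge\Gamma)^2$.
\end{proof}

\begin{proposition}\label{prop.exact}
Suppose that $\sX_t$ has a density for a.e.\ $t$, and that $\int_s^nG^2(t,\sX_t)\,dt<\infty$ a.s. Then there is an approximate solution $\tX$ on $[s,n]$ with
\[
|\tX-\sX|\le2,\qquad e^X_t\les\kappa^{-1}(G^2+\Gamma^2)(t,\sX_t).
\]
\end{proposition}
\begin{proof}
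For $h=v-t\in(0,2]$ define
\[
A(t,v,x)=\int_t^v(a*\varphi_{\sqrt h})(t',x)\,dt',\qquad u(t,v,x)=\big(\gp_{A(t,v,x)}*\hat b(v,\cdot)\big)(x).
\]
Put $\bar g=h^{-1}\int_t^vg(t',x)\,dt'$. By \eqref{max} and \eqref{haj},
\begin{gather*}
|\nabla A|\les\min\{h\bar g,\sqrt h\},\qquad|\nabla^2A|\les\sqrt h\,\bar g,\qquad|\partial_tA+a(t,x)|\les\sqrt h\,(g(t,x)+\bar g),\\
|\nabla^j\gp_A*\hat b(v,\cdot)|(x)\les h^{-j/2}g(v,x).
\end{gather*}
Let $L_t=\frac12a:\nabla^2+b\cdot\nabla$. The derivative of $\gp_A$ in a matrix direction $A'$ is $\frac12A':\nabla^2\gp_A$. So the terms of order $h^{-1}$ cancel in $(\partial_t+L_t)u$, and the chain rule gives
\begin{equation}\label{param}
|\nabla u|\les h^{-1/2}g(v,x),\qquad|(\partial_t+L_t)u|\les h^{-1/2}g(v,x)\big(g(t,x)+\bar g\big).
\end{equation}
The integrals of these bounds over $h\in(0,2]$ are $\les G(t,x)$ and $\les G^2(t,x)$, respectively. For the second, note that $\int_0^2h^{-1/2}\bar g^2dh\le2G^2$ by Jensen's inequality and Fubini's theorem.

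For $0\le\varepsilon<1/2$ let
\[
\Theta^\varepsilon(t,x)=\int_{t+\varepsilon}^\infty\eta(t-\lfloor v\rfloor+1)\,u(t,v,x)\,dv.
\]
Only $v<t+2$ contributes, so $|\Theta^\varepsilon|\le2$ and $|\Theta^\varepsilon|\les G$. For $\varepsilon>0$, the function $\Theta^\varepsilon$ and its spatial derivatives are bounded and Lipschitz in $t$, so It\^o's formula applies. By \eqref{param},
\[
(\partial_t+L_t)\Theta^\varepsilon=-u(t,t+\varepsilon,x)+\beta(t,x)+O(G^2),\qquad|\nabla\Theta^\varepsilon|\les G,
\]
with $\beta$ as in Lemma \ref{lem.beta}.

As $\varepsilon\to0$, the bounded functions $u(t,t+\varepsilon,x)$ tend to $\hat b(t,x)$ in $L^1_{\rm loc}(dt\,dx)$. Since $\sX_t$ has a density, they also converge along $\sX$ in $L^1(dt\,d\PP)$. The other terms converge by domination. Put $\tX_t=\sX_t+\Theta^0(t,\sX_t)$. We obtain
\[
d\tX_t=\big[b-\hat b+\beta+O(G^2)\big](t,\sX_t)\,dt+\big[\sigma+O(G)\big](t,\sX_t)\,dW_t .
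\]
Finally, with the right sides evaluated at $(t,\sX_t)$,
\[
|b-\hat b|\le g^2/\kappa,\quad|\beta(t,\sX_t)-\beta(t,\tX_t)|\les\Gamma G,\quad|\sigma(t,\sX_t)-\bar\sigma(t,\tX_t)|\les G+\Gamma.
\]
Lemma \ref{lem.beta} completes the proof.
\end{proof}

\begin{proposition}\label{prop.euler}
Let $\mu\ge1$ and $\kappa=(48\mu)^{-1/2}$. There are an approximate solution $\tY$ on $[0,n]$ with $|\tY-\sY|\le2$, and constants $\Lambda,C$ depending on $d,K,\mu$, such that
\begin{equation}\label{dom}
\E_s\exp\int_s^\tau\big(\mu e^Y_t-\Lambda\Gamma^2(t,\tY_t)\big)dt\le C
\end{equation}
for all integers $0\le s<n$ and all stopping times $\tau\in[s,n]$.
\end{proposition}
\begin{proof}
\textit{Step 1. Construction.} For $t\in[k,k+1]$ put
\[
A_t=\int_t^{k+1}a(v,\sY_k)\,dv,\qquad y_t=\int_t^{k+1}b^n(v,\sY_k)\,dv.
\]
The martingale
\[
M_t=\E_t\hat b_{k+1}(\sY_{k+1})=(\gp_{A_t}*\hat b_{k+1})(\sY_t+y_t)
\]
is bounded by $\kappa$ and has the form $dM_t=\Sigma_t\,dW_t$. Define
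\[
\tY_t=\sY_t+\int_t^{k+1}\hat b(v,\sY_k)\,dv+\eta(t-k)M_t .
\]
This process is continuous at integer times, and
\[
d\tY_t=\big[(b^n-\hat b)(t,\sY_k)+\eta'(t-k)M_t\big]dt+\big[\sigma(t,\sY_k)+\eta(t-k)\Sigma_t\big]dW_t .
\]
Take $\beta$ and $F$ from Lemma \ref{lem.beta} with $A(t,v,x)=\bar A(t,x):=\int_t^{k+1}\bar a(t',x)\,dt'$. This defines $r$ and $R$.

\textit{Step 2. Bounds on one step.} From now on constants may depend on $\mu$. For $A$ with eigenvalues in $[1/(2K),2K]$, the first derivatives of $(A,x)\mapsto(\gp_A*\hat b_{k+1})(x)$ are $\les1\wedge\Gamma(t,x)$. Hence
\[
|\eta'(t-k)M_t-\beta(t,\tY_t)|\les(1\wedge\Gamma(t,\tY_t))\big(|y_t|+|\tY_t-\sY_t|+|A_t-\bar A(t,\tY_t)|\big).
\]
The variable $\Delta_k=\sup_{t\in[k,k+1]}\jb{\sY_t-\sY_k}$ has bounded moments given $\cF_k$. By \eqref{haj} and \eqref{gauge},
\[
|\sigma(t,\sY_k)-\bar\sigma(t,\tY_t)|^2+|A_t-\bar A(t,\tY_t)|^2\les G^2(t,\sY_k)+\Delta_k^{d+3}\Gamma^2(t,\sY_k).
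\]
Also $|b^n-\hat b|\les1\wedge g^2$ and $|y_t|+|\tY_t-\sY_t|\les G(t,\sY_k)+|M_t|$. Therefore
\[
E_k:=\int_k^{k+1}(|R_t|^2+|r_t|)\,dt\le2Q_k+D_k,
\]
where $Q_k=\int_k^{k+1}|\Sigma_t|^2dt$ and
\[
D_k=C\int_k^{k+1}1\wedge\big\{G^2(t,\sY_k)+|M_t|^2+\Delta_k^{d+3}\Gamma^2(t,\sY_k)\big\}\,dt .
\]
The transition density of the chain $(\sY_k)$ is at most $Ce^{-|y-y'|^2/C}$. Both $\E_kQ_k$ and $\E_k|M_t|^2$ are at most $\E_k|\hat b_{k+1}(\sY_{k+1})|^2$, which is therefore $\les1\wedge\Gamma^2(t,\sY_k)$. Similarly $\E_{k-1}(G^2+\Gamma^2)(t,\sY_k)\les\Gamma^2(t,\sY_{k-1})$. So for $k\ge1$,
\[
\E_{k-1}(Q_k+D_k)\les u_k:=1\wedge\int_k^{k+1}\Gamma^2(t,\sY_{k-1})\,dt .
\]

\textit{Step 3. Exponential bounds.} Since $|M|\le\kappa$, inequality \eqref{JN} gives $\E_t\exp(24\mu\int_t^{k+1}|\Sigma|^2)\le2$. Consequently
\[
\E_ke^{24\mu Q_k}=1+24\mu\,\E_k\int_k^{k+1}|\Sigma_t|^2e^{24\mu\int_t^{k+1}|\Sigma|^2}dt\le1+48\mu\,\E_kQ_k .
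\]
As $D_k$ is bounded, we deduce that $\E_ke^{6\mu E_k}\le C$ and $\E_{k-1}e^{6\mu E_k}\le1+C_1u_k$.

Let $J_k=1\wedge\int_k^{k+1}\Gamma^2(t,\tY_t)\,dt$. By \eqref{gauge}, $J_k\ge u_k/\zeta_k$ with $\zeta_k=C(\Delta_{k-1}+\Delta_k)^{d+1}$, and $\E_{k-1}\zeta_k\le C_2$. Take $\Lambda'=C_1C_2/6$. By concavity,
\[
\E_{k-1}e^{-6\Lambda'J_k}\le\E_{k-1}\frac{\zeta_k}{\zeta_k+6\Lambda'u_k}\le\frac1{1+C_1u_k}.
\]
Thus the $\cF_{k+1}$-measurable variables $T_k=\1_{\tau>k-1}(\mu E_k-\Lambda'J_k)$ satisfy $\E_{k-1}e^{3T_k}\le1$.

At most two integers $k$ satisfy $k-1<\tau<k+1$. So with $\Lambda=\Lambda'+\mu$, the exponent in \eqref{dom} is at most $2\Lambda'+\mu E_s+\sum_{s<k<n}T_k$. Separate $\mu E_s$, the even indices and the odd indices by H\"older's inequality, and condition successively. This proves \eqref{dom}.
\end{proof}

\section{Applications}\label{sec.app}
The theorems of this section refer to the original variables. In the proofs, $\sX,\sY,G,\Gamma$ are the rescaled objects of Section \ref{sec.approx}. The processes $\tX,\tY$ come from Propositions \ref{prop.exact} and \ref{prop.euler}, so that $\jb Z$ is comparable to $\jb{\sX-\sY}$.

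We use two consequences of scaling. First, suppose that $\PP(A,X_{s/n}\in dx)\le\rho(x)dx$, and that $|\xi-\sX_s|\le L$ on $A$, where $L\ge1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{Nscale}
\cN(\chi,\xi)\les L^{2d}n^{-d/2}\|\rho\|_{L^2}^2\qquad\text{for }\chi\le\1_A.
\end{equation}
Second, by Condition $\mathfrak A$,
\begin{equation}\label{Gscale}
\cG\le C_{\ell_0}n^{d/2}\qquad\text{when }\ell=\ell_0\sqrt n .
\end{equation}
The powers of $n$ cancel in the product $\cN\cG$.

\subsection{Square integrable coefficients}
\begin{theorem}\label{thm.L2}
Assume Condition $\mathfrak A$, and let $|b|+|\nabla\sigma|\in\LL^q_p+\LL^2_\infty$ for some $p,q\in[2,\infty)$. Let $X$ be a weak solution of \eqref{sde} such that $X_0$ has a density and
\begin{equation}\label{kry}
\E\int_0^1f(t,X_t)\,dt\le C\|f\|_{\LL^{q/2}_{p/2}}\qquad\text{for all Borel }f\ge0 .
\end{equation}
Then
\[
\lim_{L\to\infty}\sup_n\PP\Big(\sup_{t\le1}|X_t-X^n_t|\ge Ln^{-1/2}\Big)=0 .
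\]
\end{theorem}
No relation between $p,q$ and $d$ is imposed. For $p=q=2$, condition \eqref{kry} says that $X$ has a bounded density.

\begin{proof}
Take $\mu=1$ in Proposition \ref{prop.euler}. By the maximal theorem, $g^2\le f_1(t,x)+f_2(t)$ in the original variables, with $f_1\in\LL^{q/2}_{p/2}$ and $f_2\in L^1$. Translations do not increase these norms, so \eqref{kry} gives $\E\int_0^n(G^2+\Gamma^2)(t,\sX_t)\,dt\le C$. Hence Proposition \ref{prop.exact} applies with $s=0$, and $\E\int_0^ne^X\le C$.

Let $\tau=n\wedge\inf\{t:|\sX_t-\sY_t|\ge L\}$. We claim that
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\E\int_0^\tau\Gamma^2(t,\tY_t)\,dt\le C,\qquad\text{with $C$ independent of $L$.}
\end{equation}
In the original variables, $\Gamma^2$ is the space-time convolution of $g^2$ with a measure $\Pi_n$ of fixed mass $c_0$, which concentrates at the origin as $n\to\infty$. Put
\[
T_nf(t,x)=\sup_{|z|\le(L+2)/\sqrt n}(|f|*\Pi_n)(t,x+z).
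\]
These operators are sublinear. They are bounded on $\LL^{q/2}_{p/2}$ uniformly in $n$, because $T_nf\le C_L|f|*\Pi_n$. For continuous $f$ of compact support, $T_nf\to c_0|f|$ in that space. By density the same holds for $f_1$. The integral in \eqref{limsup} is at most $\int_0^1T_nf_1(t,X_t)\,dt+c_0\|f_2\|_{L^1}$, so \eqref{kry} proves the claim. By \eqref{dom} and Jensen's inequality, also $\limsup_n\E\int_0^\tau e^Y\le C$.

Let $\rho_0$ be the density of $X_0$, and let $A=\{|X_0|\le R,\ \rho_0(X_0)\le R\}$. Apply Theorem \ref{thm.gronwall} with $m=1$, $\chi=\1_A$ and $\ell=(R+2)\sqrt n$. By \eqref{Nscale} and \eqref{Gscale}, $\E[\1_Ae^{-\lambda\cE_\tau}\jb{Z_\tau}]\le C_R$. Splitting according to whether $\lambda\cE_\tau\le\frac12\log L$, we get
\[
\limsup_{n\to\infty}\PP\Big(\sup_{t\le n}|\sX_t-\sY_t|\ge L\Big)\le\PP(A^c)+\frac{C_R}{\sqrt L}+\frac C{\log L}.
\]
Let $L\to\infty$ and then $R\to\infty$. Finitely many values of $n$ do not affect tightness.
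\end{proof}

\subsection{Critical coefficients}
\begin{theorem}\label{thm.crit}
Assume Conditions $\mathfrak A$ and $\mathfrak B$. In each case below, \eqref{sde} has a strong solution $X$, which is the limit in law of the solutions of the mollified equations, and the stated bound holds for all $m\ge1$.
\begin{enumerate}
\item[(a)] If $X_0$ has a compactly supported density in $L^2$, then \eqref{main} holds.
\item[(b)] If $X_0=x_0\in\R^d$, then for every $\varepsilon>0$
\[
\Big\|\sup_{t\le1}|X_t-X_t^n|\Big\|_m\le C_{m,\varepsilon}\,n^{-1/2+\varepsilon}.
\]
\item[(c)] If $X_0=x_0$, and $|b|+|\nabla\sigma|$ is a finite sum of functions from spaces $\LL^q_p$ satisfying \eqref{lps}, then \eqref{main} holds.
\end{enumerate}
The constants in {\rm(b)} and {\rm(c)} do not depend on $x_0$.
\end{theorem}

\begin{remark}
For given $m$ and $\varepsilon$, the proofs of (a) and (b) use Condition $\mathfrak B$ for a single value $\delta=\delta(d,K,m,\varepsilon)$. By Hardy's inequality, they therefore also cover $|b|+|\nabla\sigma|\le\delta'/|x|$ for $d\ge3$ and $\delta'$ small in terms of the same parameters.
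\end{remark}

Let $X$ be a weak solution given by Lemma \ref{lem.exist}, and let $\theta$ be as in that lemma.

\begin{proposition}\label{prop.tail}
Let $0\le s<n$ be an integer with $\theta(s/n)<\infty$. Let $1\le L\le\sqrt n$, $x_1\in\R^d$, and $A=\{|\sX_s-\sY_s|\le L,\ |\sX_s-x_1|\le\sqrt n\}$. Then for all $m,L'\ge1$,
\[
\PP\Big(A,\ \sup_{s\le t\le n}|\sX_t-\sY_t|\ge L'\Big)\le C_m\,\theta(s/n)\,L^{m+d}(L')^{-m}.
\]
\end{proposition}
\begin{proof}
Write $\theta=\theta(s/n)$. Take $\lambda=\lambda(d,K,2m)$ and $\ell=4\sqrt n$, and use Proposition \ref{prop.euler} with $\mu=4\lambda+\lambda_1$. This fixes $\kappa$ and $\Lambda$.

By Condition $\mathfrak B$, every fixed multiple of $G^2+\Gamma^2$ lies in $\FB(\delta_0,c)$, with $c$ independent of $n$. So by \eqref{K2}, Proposition \ref{prop.exact} applies, and $\E[\1_A\exp(2\lambda\int_s^ne^X)]\les\theta$. Next write
\[
2\lambda e^Y_t=\tfrac12\big(\Lambda\Gamma^2(t,\tY_t)-\lambda_1e^Y_t\big)+\tfrac12\big(\mu e^Y_t-\Lambda\Gamma^2(t,\tY_t)\big).
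\]
Proposition \ref{prop.exp}, together with \eqref{dom}, \eqref{Nscale} and \eqref{K1}, gives $\E[\1_A\exp(2\lambda\int_s^ne^Y)]\les L^d\theta$. Hence $\E[\1_Ae^{\lambda\cE_n}]\les L^d\theta$.

On the other hand, Theorem \ref{thm.gronwall}, \eqref{Nscale} and \eqref{Gscale} give
\[
\E[\1_Ae^{-\lambda\cE_\tau}\jb{Z_\tau}^{2m}]\les L^{2m+d}\theta.
\]
By the Cauchy--Schwarz inequality, $\E[\1_A\jb{Z_\tau}^m]\les L^{m+d}\theta$. Now take $\tau=n\wedge\inf\{t\ge s:|\sX_t-\sY_t|\ge L'\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.crit}}]
It suffices to prove the bounds for the weak solutions of Lemma \ref{lem.exist}. Indeed, each of them is then the limit of the adapted functionals $X^n$ of $(X_0,W)$. Hence they are strong and all have the same law. Assume $n\ge2$, and put $Z^*=\sup_{t\le n}|\sX_t-\sY_t|$.

(a) Cover the support of $X_0$ by finitely many unit balls, and apply Proposition \ref{prop.tail} with $s=0$ and $L=1$.

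(b) Let $\varepsilon\le1$. By \eqref{K3} and $|b^n|\le1$, the probability that $\sup_{t\le1}(|\sX_t-\sX_0|+|\sY_t-\sX_0|)$ exceeds $n^{\varepsilon/2}$ decays faster than any power of $n$. Apply Proposition \ref{prop.tail} with $s=1$, $L=n^{\varepsilon/2}$ and $L'=n^\varepsilon$. Since $\theta(1/n)\le2n^{d/4}$, the probability $\PP(Z^*>n^\varepsilon)$ also decays faster than any power. As $\|Z^*\|_{2m}\les n$, we get
\begin{equation}\label{far}
\E[(Z^*)^m\1_{Z^*>n^\varepsilon}]\le C_{m,\varepsilon},
\end{equation}
which proves (b).

(c) The summands are estimated separately, so we write the proof for one pair $(p,q)$. Put $\vartheta=1-d/p-2/q>0$.

\textit{Step 1. The energy is small near time zero.} We first work in the original variables. Let $P\ge0$ with $\|P\|_{\LL^{q/2}_{p/2}}\le1$, and let $t\le1/2$. By \eqref{gn} and H\"older's inequality, $t^{-\vartheta}P\1_{[t,2t]}\in\FB(\delta_0,c)$ with a fixed $c$. So \eqref{K2} gives
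\begin{equation}\label{small}
\Big\|\1_{|X_t-x_0|\le1}\int_t^{2t}P(u,X_u)\,du\Big\|_m\les t^\vartheta\log(2/t)\les t^{\vartheta/2}.
\end{equation}
Apply this to $|b|^2$ on the dyadic intervals below $1/n$. On the event $\{\sup_{t\le1/n}|X_t-x_0|\le1\}$, it bounds the moments of $\sqrt n\int_0^{1/n}|b(t,X_t)|dt$. The complement is handled by \eqref{K3}. Hence
\begin{equation}\label{first}
\Big\|\sup_{t\le1}|\sX_t-\sY_t|\Big\|_m\le C_m\qquad\text{for all }m .
\end{equation}

\textit{Step 2. The initial layer.} Fix $m$, and let $2\le L\le\sqrt n$. Put $t_j=2^j/n$, and let $J\ge0$ be the least integer with $t_J\ge L^{-M}$. We claim that, for a large $M\ge2$ independent of $n$ and $L$,
\begin{equation}\label{layer}
\PP\Big(\sup_{t\le2^J}|\sX_t-\sY_t|\ge L\Big)\les L^{-m}.
\end{equation}
Take $\mu=\lambda=\lambda(d,K,2m)$ and $\varepsilon=\vartheta/(4d)$. Let
\[
\tau=2^J\wedge\inf\{t\ge1:|\sX_t-\sY_t|\ge L\},\qquad A_j=\{|X_{t_i}-x_0|\le t_i^{1/2-\varepsilon}\text{ for }0\le i\le j\},
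\]
with $A_{-1}=\Omega$. By \eqref{K3}, $\PP(A_{J-1}^c)\les\sum_{j<J}t_j^\varepsilon\les L^{-M\varepsilon}$.

On $[2^j,2^{j+1}]$ we use the radius $\ell_j=3\sqrt n\,t_j^{1/2-\varepsilon}$. Let $\cE$ be the energy accumulated from time $1$ with these radii. Note that $\sum_{j<J}2^j\ell_j^{-2}\le C$. Put
\[
S_j=\E\big[\1_{A_{j-1}}e^{-\lambda\cE_{\tau\wedge2^j}}\jb{Z_{\tau\wedge2^j}}^{2m}\big].
\]
For $j<J$, apply Theorem \ref{thm.gronwall} on $[2^j,2^{j+1}]$ with $\chi=\1_{A_j}\1_{\tau>2^j}e^{-\lambda\cE_{2^j}}$. By \eqref{Nscale}, \eqref{K1} and H\"older's inequality,
\[
\cN\cG\les t_j^{-d/2}\,t_j^{1-2/q}\,t_j^{(1/2-\varepsilon)d(1-2/p)}\le t_j^{\vartheta/2}.
\]
Thus $S_{j+1}\le S_j+CL^{2m+d}t_j^{\vartheta/4}$. Since $S_0\le C$ by \eqref{first}, we get $S_J\le C$ for large $M$.

Let $I=\int_1^{2^J}(G^2+\Gamma^2)(t,\sX_t)\,dt$ and $A'=A_{J-1}\cap\{I\le L^{-d-1}\}$. By \eqref{small}, $\E[\1_{A_{J-1}}I]\les L^{-M\vartheta/2}$. So $\PP((A')^c)\les L^{-m}$ for large $M$. On $A'$ we have $\int_1^\tau(e^X_t+\Gamma^2(t,\tY_t))\,dt\le C$, by \eqref{gauge}. Then \eqref{dom} gives $\E[\1_{A'}e^{\lambda\cE_\tau}]\le C$. Together with $S_J\le C$, this yields $\E[\1_{A'}\jb{Z_\tau}^m]\le C$. In view of \eqref{first}, the claim \eqref{layer} follows.

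\textit{Step 3. Conclusion.} We have $L^{-M}\le t_J\le2L^{-2}$. By \eqref{K3}, $\PP(|X_{t_J}-x_0|>1)\les L^{-m}$. Apply Proposition \ref{prop.tail} with $s=2^J$, $L'=L^2$ and the exponent $m'=m+d+Md/4$. With \eqref{layer}, this gives
\[
\PP(Z^*\ge L^2)\les L^{-m}+L^{Md/4+d-m'}\les L^{-m},\qquad2\le L\le\sqrt n .
\]
The range $Z^*>n$ is covered by \eqref{far}. Since $m$ is arbitrary, all moments of $Z^*$ are bounded uniformly in $n$.
\end{proof}

\subsection{Necessity of a square integrable gradient}
Let $d=1$, $b=0$, $X_0=0$, and let $\sigma=\sigma(x)$. Theorem \ref{thm.crit}(c) gives \eqref{main} whenever $\sigma$ is elliptic and $\sigma'\in L^2(\R)$. In the following converse, Condition $\mathfrak A$ is not assumed.

\begin{proposition}\label{prop.nec}
Let $\sigma$ be Borel with $K^{-1}\le\sigma^2\le K$. If a weak solution satisfies $\E|X_1-X^n_1|^2=O(1/n)$, then $\sigma\in W^{1,2}_{\rm loc}(\R)$.
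\end{proposition}
\begin{proof}
The martingale problem is well posed, so $X$ is Markov. In the coordinate $y=\int_0^x\sigma^{-2}$, its generator is $\frac12\partial_y(\sigma^{-2}\partial_y)$. Its transition density therefore has Gaussian lower bounds \cite{Ar}. Put $h=n^{-1/2}$. For every $R$ and large $n$, It\^o's isometry gives
\[
\E|X_1-X_1^n|^2\ge\int_0^1\E\operatorname{Var}\big(\sigma(X_t)\,|\,\cF_{k_n(t)}\big)dt\ge\frac{c_R}h\int_{|x|\le R}\int_{|x'-x|\le h}|\sigma(x)-\sigma(x')|^2dx'dx .
\]
In the last step we kept the times with $k_n(t)\ge1/4$ and $t-k_n(t)\ge1/(2n)$. The double integral is thus $O(h^3)$. So the mollifications of $\sigma$ at scale $h$ have derivatives bounded in $L^2(-R,R)$.
\end{proof}

\appendix
\section{Auxiliary results}
\begin{lemma}\label{lem.kernel}
In the setting of Section \ref{sec.energy}, let $\nu\ne0$ be a finite positive measure, $f=\sk*\nu$, and $\Gamma$ a gauge at a fixed time. Then $f\in H^{N+2}$ and
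\[
|f|_2\les f,\qquad\nu(|h|_1^2/f)\les\|h\|_H^2\quad\text{for }h\in H.
\]
Moreover, $\int\Gamma^2|f|_N^2$, $\int\Gamma^2f^2$ and $\nu(\Gamma^2f)$ are all comparable to $\sum_Q\Gamma_Q^2\nu(Q)^2$, where $\Gamma_Q=\sup_Q\Gamma$.
\end{lemma}
\begin{proof}
Put $k_\mu(\xi)=|\xi|^\mu K_\mu(|\xi|)$, with $K_\mu$ the modified Bessel function. Then $\sk$ is a multiple of $k_{N-D/2}$. We have $\nabla k_\mu=-\xi k_{\mu-1}$, and $k_\mu$ is comparable to $\jb\xi^{\mu-1/2}e^{-|\xi|}$ for $\mu>0$. Hence $|\sk|_2\les\sk$, and so $|f|_2\les f$. Shifting the contour in the Fourier integral gives $|\sk|_{N+2}\les e^{-|\xi|/2}$, because $N+2<2N-D$.

On each cube, $f\gtrsim\nu(Q)$ and $\Gamma\gtrsim\Gamma_Q$. This gives the lower bounds in the last assertion. With Sobolev embedding, it also gives $\nu(|h|_1^2/f)\les\sum_Q\sup_Q|h|_1^2\les\|h\|_H^2$. Finally, by \eqref{gauge},
\[
\Gamma_Q\sup_Q|f|_N\les\sum_{Q'}e^{-\operatorname{dist}(Q,Q')/3}\,\Gamma_{Q'}\nu(Q').
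\]
The upper bounds follow from Young's convolution inequality.
\end{proof}

The next lemma is in the original variables. By the mollified equations we mean those with diffusion matrix $a_j=a*\varphi_{1/j}$ and drift $b_j=(b\1_{|b|\le j})*\varphi_{1/j}$. Let $\rho_s$ denote the density of $X_s$, and put
\[
\delta_0=1/(16K),\qquad\theta(s)=1+\min\{s^{-d/4},\|\rho_0\|_{L^2}\},
\]
where $\|\rho_0\|_{L^2}=\infty$ if $X_0$ has no density.

\begin{lemma}\label{lem.exist}
Assume Conditions $\mathfrak A$ and $\mathfrak B$, and fix an initial law. The solutions of the mollified equations are tight. Every limit point is the law of a weak solution of \eqref{sde} such that, for all $s\in[0,1]$, $x_1\in\R^d$, $m\ge1$ and $P\in\FB(\delta_0,c)$,
\begin{gather}
\|\rho_s\|_{L^2}\le C\theta(s),\label{K1}\\
\E\Big[\1_{|X_s-x_1|\le1}\exp\int_s^1P(t,X_t)\,dt\Big]\le C_c\,\theta(s),\label{K2}\\
\Big\|\sup_{t\le s}|X_t-X_0|\Big\|_m\le C_m\sqrt{s\log(2/s)}.\label{K3}
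\end{gather}
\end{lemma}
\begin{proof}
We first prove the bounds for the mollified diffusions $X^j$, uniformly in $j$ and in the initial time and point. Note that $|b_j|+|\nabla a_j|\les g$. Replacing $P$ by $(P\wedge k)*\varphi_{1/k}\in\FB(\delta_0,c)$ and using Fatou's lemma, we may assume that $P$ is bounded and smooth in $x$.

The Feynman--Kac density $v$ solves
\[
\partial_tv=\tfrac12\dv(a_j\nabla v)-\dv\big((b_j-\tfrac12\dv a_j)v\big)+Pv.
\]
Let $u=wv$, with $w=1$ or $w=\jb{x-x_1}^d$. Integration by parts and Condition $\mathfrak B$ give
\[
\frac d{dt}\|u\|_{L^2}^2\le-\frac1{2K}\|\nabla u\|_{L^2}^2+\int(C+Cg^2+2P)u^2\le-\frac1{4K}\|\nabla u\|_{L^2}^2+c'(t)\|u\|_{L^2}^2,
\]
with $\int c'\le C+2c$. For $w=1$ and $P=0$ we have $\|u\|_{L^1}=1$, and Nash's inequality \cite{Na} yields \eqref{K1}. For the other weight, Gronwall's lemma and $\|v\|_{L^1}\les\|u\|_{L^2}$ yield \eqref{K2}.

Put $\omega(t)=\sqrt{t\log(2/t)}$, and extend $b_j$ by zero after time $1$. Start $X^j$ at $(s,x)$, and let $T$ be its exit time from $B(x,1)$. By \eqref{K2} with $P=g^2$ and Jensen's inequality,
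\[
\E\Big[\1_{T>s+h}\int_{s+h}^{s+2h}|b_j|^2(r,X^j_r)\,dr\Big]\les\log(2/h).
\]
Apply the Cauchy--Schwarz inequality and sum over $h=2^{-i}t$, $i\ge1$. This gives
\[
\E\int_s^{(s+t)\wedge T}|b_j|(r,X^j_r)\,dr\les\omega(t),
\]
and hence $\PP(T\le s+t)\les\omega(t)$. Let $\mu(t)=\sup_{s,x}\E\int_s^{s+t}|b_j|(r,X^j_r)\,dr$, which is finite. The strong Markov property gives $\mu(t)\le C\omega(t)(1+\mu(t))$. So $\mu(t)\les\omega(t)$ for small $t$, and for all $t\le1$ by subadditivity. By \eqref{JN} and the Burkholder--Davis--Gundy inequality, the bound \eqref{K3} holds for the increments of $X^j$ over every interval. This also gives tightness.

The three bounds pass to a limit point by lower semicontinuity. For \eqref{K2} one takes smooth $P$ first and then uses Fatou's lemma again.

It remains to identify the limit. We have $(a_j,b_j)\to(a,b)$ in $L^1([0,1];L^2_{\rm loc})$. By \eqref{K1}, on $[s,1]\times B(0,R)$ with $s>0$ we may replace $(a_j,b_j)$ along $X^j$, and $(a,b)$ along the limit, by a fixed pair $(a_k,b_k)$. The error tends to zero as $k\to\infty$, uniformly in $j\ge k$. The interval $[0,s]$ contributes $O(\omega(s))$. So every limit point solves the martingale problem for $(a,b)$, and is the law of a weak solution.
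\end{proof}

\begin{thebibliography}{WHLY26}
\bibitem[Aro67]{Ar} D.~G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73, 1967.
\bibitem[BBPS22]{BBP} J. Bedrossian, A. Blumenthal, S. Punshon-Smith. A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations. \emph{Invent. Math.} 227, 2022.
\bibitem[BFGM19]{BFGM} L. Beck, F. Flandoli, M. Gubinelli, M. Maurelli. Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness. \emph{Electron. J. Probab.} 24, 2019.
\bibitem[CDL08]{CDL} G. Crippa, C. De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616, 2008.
\bibitem[CJ18]{CJ} N. Champagnat, P.-E. Jabin. Strong solutions to stochastic differential equations with rough coefficients. \emph{Ann. Probab.} 46, 2018.
\bibitem[DG20]{DG} K. Dareiotis, M. Gerencs\'er. On the regularisation of the noise for the Euler--Maruyama scheme with irregular drift. \emph{Electron. J. Probab.} 25, 2020.
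\bibitem[DGL23]{DGL} K. Dareiotis, M. Gerencs\'er, K. L\^e. Quantifying a convergence theorem of Gy\"ongy and Krylov. \emph{Ann. Appl. Probab.} 33, 2023.
\bibitem[GK21]{GK} I. Gy\"ongy, N.~V. Krylov. Existence of strong solutions for It\^o's stochastic equations via approximations. Revisited. arXiv:2107.14384.
\bibitem[GL23]{GL} L. Galeati, C. Ling. Stability estimates for singular SDEs and applications. \emph{Electron. J. Probab.} 28, 2023.
\bibitem[JS24]{JS} T. Johnston, S. Sabanis. A tamed Euler scheme for SDEs with non-locally integrable drift coefficient. arXiv:2408.08118.
\bibitem[KM23]{KM} D. Kinzebulatov, K.~R. Madou. Strong solutions of SDEs with singular (form-bounded) drift via R\"ockner--Zhao approach. Preprint, 2023.
\bibitem[KP91]{KP} T.~G. Kurtz, P. Protter. Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs. In \emph{Stochastic Analysis}, Academic Press, 1991.
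\bibitem[KR05]{KR} N.~V. Krylov, M. R\"ockner. Strong solutions of stochastic equations with singular time dependent drift. \emph{Probab. Theory Related Fields} 131, 2005.
\bibitem[Kry21]{Kr} N.~V. Krylov. On strong solutions of It\^o's equations with $\sigma\in W^1_d$ and $b\in L_d$. \emph{Ann. Probab.} 49, 2021.
\bibitem[Kry26]{Kr2} N.~V. Krylov. Stochastic It\^o equations and parabolic second-order equations with singular drift. arXiv:2605.03236.
\bibitem[LBL08]{LBL} C. Le Bris, P.-L. Lions. Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients. \emph{Comm. Partial Differential Equations} 33, 2008.
\bibitem[L\^e22]{Le} K. L\^e. Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv:2210.15736.
\bibitem[LL21]{LL} K. L\^e, C. Ling. Taming singular stochastic differential equations: a numerical method. arXiv:2110.01343.
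\bibitem[Nas58]{Na} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80, 1958.
\bibitem[RZ21]{RZ} M. R\"ockner, G. Zhao. SDEs with critical time dependent drifts: strong solutions. arXiv:2103.05803.
\bibitem[WHLY26]{WHLY} J. Wei, J. Hu, G. Lv, C. Yuan. Strong solutions and sharp Euler--Maruyama approximations for SDEs with Lebesgue--Dini drift. arXiv:2602.12456.
\bibitem[Zha11]{Zh} X. Zhang. Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients. \emph{Electron. J. Probab.} 16, 2011.
\bibitem[Zvo74]{Zv} A.~K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR-Sb.} 22, 1974.
\end{thebibliography}
\end{document}
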